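\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\wt}[2]{\langle\,#1\mid #2\,\rangle}
\newcommand{\qed}{\hfill $\Box$\bigskip}
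\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}

\title{\LARGE A Growth Gap for Representations\\ of Multiloop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} We prove that a simple module for any multiloop algebra either factors through a finite-dimensional current algebra or grows at least as fast as $e^{c\sqrt n}$. This rate is optimal. We also find the sharp bound on Gelfand--Kirillov dimension below which every simple module is a tensor product of evaluation modules and, over an uncountable field, classify all primitive ideals in terms of finite-dimensional Lie algebras.
\end{small}

\vskip.25truein
\section{Introduction}

A finite-dimensional simple module for a multiloop algebra sees only finitely many points of the underlying torus. This paper determines how large a simple module must be before that property can fail.

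Fix commuting automorphisms $\gs_1,\ldots,\gs_N$ ($N\geq 1$), of finite orders $m_1,\ldots,m_N$, of a finite-dimensional simple Lie algebra $\fg$, together with primitive $m_i$th roots of unity $\xi_i$ in the ground field $F$. For $k\in\Z^N$, write $\fg_{\ol k}$ for the subspace on which each $\gs_i$ acts as $\xi_i^{k_i}$. The associated {\em multiloop algebra} is
$$\cL=\bigoplus_{k\in\Z^N}\fg_{\ol k}\ot Ft^k\ \subseteq\ \fg\ot F[t_1^{\pm1},\ldots,t_N^{\pm1}].$$
Evaluation at a point $a\in(F^\times)^N$ turns each $\fg$-module $V$ into an $\cL$-module $V(a)$.

Extending work of Chari, Pressley, Rao, and Batra, Lau \cite{lau} proved that every finite-dimensional simple $\cL$-module is a tensor product $V_1(a_1)\ot\cdots\ot V_r(a_r)$, and decided when two such products are isomorphic. This classification has since been carried over to equivariant map algebras \cite{NSS}, twisted forms \cite{LP}, and twisted current algebras \cite{lau14}, always for finite-dimensional modules. For untwisted algebras, it has been extended to weight modules with bounded \cite{BLL} and then finite \cite{lau18} multiplicities. Under each of these hypotheses, some nonzero vector is killed by a subalgebra of finite codimension, so the modules have polynomial growth.

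More recent work treats two-sided ideals in the one variable case. Biswal and Sierra \cite{BS} showed that all proper quotients of $\cU(\cL)$ have polynomial growth. For untwisted loop algebras, Petukhov and Sierra \cite{PS} showed that every nonzero ideal of $\cU(\cL)$ contains the common annihilator of all $n$-fold tensor products of evaluation modules for some $n$, and they reduced the description of Poisson primitive ideals to finite-dimensional Lie algebras. These results do not bound the growth of a module from below, since a module of slow growth could a priori be faithful over $\cU(\cL)$.

In this paper, we consider arbitrary simple modules $V$ over arbitrary multiloop algebras. Let $\cU_n\subseteq\cU(\cL)$ be the span of the products of at most $n$ elements from a fixed finite generating set of $\cL$. Our main result (Theorem \ref{main}) gives a constant $c>0$, independent of $V$, with the following property. If
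$$\dim\cU_nv<e^{c\sqrt n}$$
for a single $n$ and a single nonzero $v\in V$, then $V$ is pulled back from a finite-dimensional algebra
$$(\fg\ot A_1)\oplus\cdots\oplus(\fg\ot A_r),$$
where the $A_i$ are local algebras supported at points of the torus. In particular, $V$ has polynomial growth. The rate cannot be improved, because every multiloop algebra has a simple module of growth $e^{O(\sqrt n)}$ that does not arise in this way. We know of no earlier proof, even for $\mathfrak{sl}_2\ot F[t^{\pm1}]$, that simple modules of polynomial growth factor through finite-dimensional quotients.

The second half of the paper refines this in two directions. The description in \cite{lau} by tensor products of evaluation modules holds for all simple modules of Gelfand--Kirillov dimension less than $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number of $\fg$, and it fails at $2h^\vee-2$ (Theorem \ref{threshold}). Finite-dimensional modules are the case of dimension $0$. When $F$ is uncountable, we also classify the annihilators of all simple modules, with no growth condition (Theorem \ref{primitive}). Both Theorem \ref{main} and Theorem \ref{primitive} are reductions to finite-dimensional Lie algebras. We do not attempt to list the simple modules of the latter, which include all simple $\fg$-modules.

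The main difficulty is that slow growth only yields relations that hold in a bounded range of degrees. We put these relations in Vandermonde form and examine the first place where one fails. Either the range can be doubled at a small cost, or the failure is itself a vector satisfying shorter relations (Lemma \ref{dichotomy}). An extremal argument then produces relations valid in all degrees.

Several ingredients have precedents. Our dimension count follows Joseph's proof of the Bernstein inequality (see \cite{KL}). Multiplying by differences of variables to force commutation is the device behind Dong's lemma for vertex algebras \cite{kac}. Lemma \ref{vandermonde} is an effective form of a result of Nagpal and Snowden \cite[Prop 2.6]{NS}, which was applied to loop algebras in \cite{PS}. Alternating adjoint operators related to those of \S6 are used for the Virasoro algebra in \cite{PT}. Proposition \ref{control} is analogous to Roseblade's control theorem for group rings \cite{roseblade}.

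\bigskip

\noindent
{\bf Note:} The field $F$ is algebraically closed of characteristic zero. Tensor products, dimensions, and enveloping algebras are over $F$.

\section{Multiloop algebras and their quotients}

Put $S=F[t_1^{\pm m_1},\ldots,t_N^{\pm m_N}]$. Then $\cL$ is a perfect Lie algebra over $S$. It is free as an $S$-module, with a basis of elements $x\ot t^k$, where $x\in\fg_{\ol k}$ runs through a homogeneous basis of $\fg$ and $0\leq k_i<m_i$. By \cite[\S2]{lau}, every ideal of $\cL$ has the form $J\cL$ for a unique ideal $J$ of $S$. We write $J_V\cL$ for the kernel of a representation $V$, and call $V$ a {\em generalized evaluation module} if $S/J_V$ is finite-dimensional. For $a\in(F^\times)^N$, let $\fm_a$ be the maximal ideal of $S$ consisting of the functions that vanish at $a$.

\begin{proposition}\label{quotients}
Suppose that $S/J=A_1\times\cdots\times A_r$, where $A_i$ is a finite-dimensional local algebra supported at $\fm_{a_i}$. The points $a_i$ determine an isomorphism
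$$\psi_a:\ \cL/J\cL\rightarrow(\fg\ot A_1)\oplus\cdots\oplus(\fg\ot A_r).$$
If $\fm_{b_i}=\fm_{a_i}$ for all $i$, then $\psi_b=\big(\bigoplus_i\omega_i\ot1\big)\circ\psi_a$, where $\omega_i$ is the automorphism of $\fg$ acting on $\fg_{\ol k}$ as $b_i^k/a_i^k$.
\end{proposition}
\proof By Hensel's lemma, the image of $t_j^{m_j}$ in $A_i$ has a unique $m_j$th root with residue $a_{ij}$. Sending $t_j$ to this root defines a Lie algebra map $\cL\ot_SA_i\rightarrow\fg\ot A_i$. It carries an $A_i$-basis to an $A_i$-basis, so it is an isomorphism. Passing from $a_i$ to $b_i$ multiplies the chosen root by $b_{ij}/a_{ij}$.\qed

From here through Theorem \ref{general}, we use only the following hypothesis:
\begin{itemize}
\item[($*$)] $\cL$ is a perfect Lie algebra over a finitely generated commutative $F$-algebra $S$, and $\cL$ is finitely generated as an $S$-module.
\end{itemize}

\begin{lemma}\label{filtration}
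There are generators $s_1,\ldots,s_q$ of $S$ and a finite-dimensional subspace $W\subseteq\cL$ for which the spaces $\cL_d=\mathrm{span}\{s^\ga w\ |\ |\ga|\leq d,\ w\in W\}$ exhaust $\cL$ and satisfy
$$\cL_{d+e}\subseteq[\cL_d,\cL_e]\subseteq\cL_{d+e+1}\qquad\hbox{for all integers }d,e\geq0.$$
\end{lemma}
\proof Let $W_0$ be a finite-dimensional subspace with $SW_0=\cL$. Since $\cL$ is perfect, $W_0\subseteq E[W_0,W_0]$ for some finite-dimensional $E\subseteq S$ containing $1$. Then $W=EW_0$ satisfies $W\subseteq[W,W]$, which gives the first inclusion. The second holds if the $s_i$ include the coefficients needed to express a basis of $[W,W]$ in terms of a basis of $W$.\qed

Let $\cU_n$ be the span in $\cU=\cU(\cL)$ of the products of at most $n$ elements of $\cL_1$. Lemma \ref{filtration} gives $\cL_d\subseteq\cU_d$ for $d\geq1$. Using another finite-dimensional generating space in place of $\cL_1$ rescales $n$ by at most a constant factor, and so affects only the constants in our results. The Gelfand--Kirillov dimension of $V=\cU v$ is $\GK V=\limsup_n\log_n\dim\cU_nv$, and $V$ has {\em polynomial growth} if this is finite.

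\section{Some multilinear algebra}

Let $(x_a)$ be a finite family of elements of $\cL$. We call the $x_a$ {\em factors} and the indices $a$ {\em labels}. Let $P$ be a noncommutative polynomial expression that is multilinear in the factors. For $f=\bigotimes_af_a\in\bigotimes_aS$, define $\wt fP\in\cU$ by substituting $f_ax_a$ for each $x_a$ in $P$, and extend linearly in $f$. We call $f$ the {\em weight}.

Write $s(a)$ for the element $s\in S$ placed in the tensor position with label $a$. In \S\S3--4, weights are regarded as polynomials in indeterminates $s_i(a)$. The {\em degree at $a$} of a weight is its total degree in $s_1(a),\ldots,s_q(a)$. A weight {\em separates} $a$ and $b$ if it is divisible by $s(a)-s(b)$ for some $s\in S$. The $S$-bilinearity of the bracket gives two rules.
\begin{itemize}
\item[(R1)] If $x_a$ and $x_b$ occur in the same (possibly iterated) Lie bracket of factors, then every $s(a)$ in the weight may be replaced by $s(b)$. In particular, the expression vanishes if the weight separates $a$ and $b$.
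\item[(R2)] The factors of a product may be reordered, keeping their labels, if the weight separates every pair whose relative order changes.
\end{itemize}

A vector $v$ in an $\cL$-module {\em satisfies $f\in S^{\ot m}$ up to $M$} if
$$\wt f{x_1\cdots x_m}\,v=0\qquad\hbox{for all }x_1,\ldots,x_m\in\cL_M.$$

\begin{lemma}\label{moving}
Suppose that $v$ satisfies $f_0\in S^{\ot m}$ up to $M$. Let $P_0P_1$ be a product of factors in which $P_1$ consists of $m$ ``chosen'' factors from $\cL_d$ and some ``other'' factors from $\cL_{d'}$, in any order. Let $f=f_0g$, where $f_0$ is attached to the chosen factors in the order of their occurrence, and $g$ has degree at most $e$ at each label. If $f$ separates any two of the other factors of $P_1$, and $d+d'+2e+1\leq M$, then $\wt f{P_0P_1}\,v=0$.
\end{lemma}
\proof Move the other factors to the left of the chosen ones, starting with the leftmost, by means of $zx=xz+[z,x]$. By (R1), any term in which a chosen factor acquires two brackets vanishes. Each remaining term ends in a product $z_1'\cdots z_m'$, where $z_a'$ is the $a$th chosen factor or its bracket with one other factor. Now expand $g$ into monomials and absorb these into the factors. The result is a sum of terms $u\wt{f_0}{z_1''\cdots z_m''}$ with $u\in\cU$ and $z_a''\in\cL_{d+d'+2e+1}$, and these kill $v$.\qed

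We will be concerned mainly with the Vandermonde weights
$$\gd_{i,n}=\prod_{1\leq a<b\leq n}\big(s_i(b)-s_i(a)\big).$$
For $\bn=(n_1,\ldots,n_q)$, say that $v$ has {\em type $(\bn,M)$} if it satisfies $\gd_{i,n_i}$ up to $M$ for every $i$. It has {\em type $(\bn,\infty)$} if this holds for all $M$. Put $|\bn|=\sum n_i$. Since the empty product is $1$, all $n_i$ are positive when $v\neq0$.

\begin{lemma}\label{vandermonde}
Let $f$ be a nonzero symmetric polynomial in $s_i(1),\ldots,s_i(m)$, of degree at most $e$ at each label, and let $n=m+e$. If $v$ satisfies $f$ up to $2M+2n+1$, then $v$ satisfies $\gd_{i,n}$ up to $M$.
\end{lemma}
\proof Write $X_a=s_i(a)$. Let $X^\ga$ be the lexicographically smallest monomial in the top homogeneous component of $f$, and let $\rho=(n-1,\ldots,n-m)$. The polynomial
$$h=f\cdot X^{\rho-\ga}\prod_{m<a<b\leq n}(X_b-X_a)$$
has degree $\binom n2$, so its antisymmetrization is a scalar multiple of $\gd_{i,n}$.

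Only monomials whose exponents form a permutation of $0,\ldots,n-1$ contribute to the antisymmetrization. The first $m$ exponents of such a monomial of $h$ form a permutation of $\rho$. They also equal $\rho+\ga'-\ga$ for some monomial $X^{\ga'}$ in the top component of $f$. As $\rho$ is the lexicographically largest of its permutations, $\ga'=\ga$. The scalar is therefore $\pm(n-m)!$ times the coefficient of $X^\ga$ in $f$, and is nonzero.

Thus $\gd_{i,n}$ is a linear combination of permutations of $h$. The vector $v$ satisfies each of these up to $M$, by Lemma \ref{moving} with $f_0=f$, $d=d'=M$, and $g$ of degree at most $n$ at each label.\qed

The next lemma is the heart of the paper.

\begin{lemma}\label{dichotomy}
Let $v\neq0$ have type $(\bn,M)$, where $M\geq100qn$ and $n=|\bn|$. Let $\ell\geq1$ be an integer with $q(\ell-1)\leq n$. Then one of the following holds:
\begin{enumerate}
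\item[{\rm(a)}] $v$ has type $(\bn',2M)$, where $n_j'=n_j+q(\ell-1)$ for all $j$;
\item[{\rm(b)}] some nonzero $\eta\in\cU v$ has type $(\bn',M-40qn)$, where $|\bn'|=n-\ell$.
\end{enumerate}
\end{lemma}
\proof Assume that (a) fails. Then there are an index $j$ and elements $w_1,\ldots,w_k\in W$, with $k=n_j+q(\ell-1)\leq2n$, such that the linear map
$$\Lambda(g)=\wt{\gd_{j,k}\,g}{w_1\cdots w_k}\,v$$
is nonzero on some monomial of total degree at most $2Mk$. Order the monomials in the $s_i(b)$, $1\leq b\leq k$, first by total degree and then lexicographically. Let $s^\ga$ be the smallest one for which
$$\eta:=\Lambda(s^\ga)\neq0.$$
If $d_b$ denotes its degree at $b$, then $\sum d_b\leq4Mn$. For each $b$, choose $i(b)$ so that the exponent of $s_{i(b)}(b)$ in $s^\ga$ is at least $d_b/q$. Call $b$ {\em small} if $d_b<qn$, {\em large} otherwise, and {\em huge} if $d_b>M/2$. Huge labels are large.

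Fewer than $n_j$ labels fail to be huge. Otherwise we could move $n_j$ such factors to the right by (R2), and Lemma \ref{moving} with $f_0=\gd_{j,n_j}$ would give $\eta=0$. Hence at least $q(\ell-1)+1$ labels are huge, and at least $\ell$ of them share a common value $i(b)=i_0$.

\medskip
\noindent{\em Claim. Fix $i$, and let $H$ be a possibly empty set of at most $n_i$ huge labels with $i(b)=i$. Put $r=n_i-|H|$. Then $\eta$ satisfies $\gd_{i,r}$ up to $M-40qn$.}
\medskip

The claim implies (b). Indeed, $\eta\neq0$ rules out $r=0$, so $\ell<n_{i_0}$. We may then take $|H|=\ell$ for $i=i_0$ and $H=\emptyset$ for all other $i$.

To prove the claim, take $y_1,\ldots,y_r\in\cL_{M-40qn}$. Give these factors new labels, denoted by the letter $a$, and let $\gd(y)$ be the weight $\gd_{i,r}$ on these labels. For $b\in H$, put $p_b=\lceil2d_b/M\rceil$. Then $p_b\leq4d_b/M$, so $\sum_{b\in H}p_b\leq16n$. Define
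\begin{align*}
\Theta=\gd(y)&\prod_{b\in H}\prod_a\big(s_i(b)-s_i(a)\big)^{p_b}\prod_{\substack{b,b'\in H\\ b<b'}}\big(s_i(b')-s_i(b)\big)^{p_bp_{b'}}\\
&\times\prod_{\substack{b\notin H\\ b\ \mathrm{large}}}\prod_a\big(s_{i(b)}(b)-s_{i(b)}(a)\big).
\end{align*}
View $\Theta$ as a polynomial in the variables at the labels $b$, with coefficients depending on the variables at the labels $a$. Its leading term is $\pm\gd(y)s^\beta$, where $s^\beta$ involves only the variables $s_{i(b)}(b)$ with $b$ large. The exponent of such a variable is at most $17np_b\leq d_b/q$ if $b\in H$, and it is $r\leq n\leq d_b/q$ otherwise. Thus $s^\beta$ divides $s^\ga$. All nonleading terms of $\Theta s^{\ga-\beta}$ involve monomials smaller than $s^\ga$, on which $\Lambda$ vanishes. Therefore
\begin{equation}\label{leading}
\wt{\Theta\,\gd_{j,k}}{y_1\cdots y_r\,x_1\cdots x_k}\,v=\pm\wt{\gd(y)}{y_1\cdots y_r}\,\eta,
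\end{equation}
where $x_b\in\cL_{d_b}$ is obtained from $w_b$ by absorbing the part of $s^{\ga-\beta}$ at $b$. We must show that the left side is zero.

By (R2), we may arrange its factors in the following order: the large $x_b$ with $b\notin H$, the $y_a$, the $x_b$ with $b\in H$, and the small $x_b$. By Lemma \ref{filtration}, each $x_b$ with $b\in H$ is a sum of iterated brackets of $p_b$ elements of $\cL_{\lceil M/2\rceil}$. By linearity we may assume that it is a single such bracket. Give its $p_b$ entries their own labels, and call them the {\em pieces} of $b$.

Using (R1), we redistribute the weight over the pieces. Replace $(s_i(b)-s_i(a))^{p_b}$ by the product of the $s_i(u)-s_i(a)$ over the pieces $u$ of $b$. Replace $(s_i(b')-s_i(b))^{p_bp_{b'}}$ by the product of the $s_i(u')-s_i(u)$ over the pieces $u$ of $b$ and $u'$ of $b'$. In $\gd_{j,k}$, replace each $b\in H$ by its first piece. The new weight $f$ has degree at most $19n$ at the label of each piece and each $x_b$. The same bound holds at the labels $a$ after removing the divisor $\gd(y)$.

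Expand each bracket into words in its pieces, and consider one of the resulting products. Choose the $y_a$ and the last piece in each word, for a total of $n_i$ chosen factors. The weight $f$ separates pieces from the $y_a$, and it separates pieces of different labels. By (R2), we may therefore move all unchosen pieces to the left of the $y_a$, preserving their order. The product now has the form $P_0P_1$, where $P_1$ consists of the chosen factors followed by the small $x_b$.

By construction, $f=f_0g$, where $f_0$ is $\gd_{i,n_i}$ on the chosen factors and $g$ has degree at most $19n$ at each label. The chosen factors lie in $\cL_{M-40qn}$, since $\lceil M/2\rceil\leq M-40qn$. The small $x_b$ lie in $\cL_{qn}$ and are separated from each other by $\gd_{j,k}$. Finally,
$$(M-40qn)+qn+38n+1\leq M.$$
Lemma \ref{moving} now shows that the left side of (\ref{leading}) vanishes.\qed

\begin{proposition}\label{global}
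If $v\neq0$ has type $(\bn,M)$ with $M\geq160q^3|\bn|$, then $\cU v$ contains a nonzero vector of type $(\bn',\infty)$ for some $\bn'$.
\end{proposition}
\proof Suppose not. Call a pair of integers $(n,M)$ {\em attained} if some nonzero vector of $\cU v$ has type $(\bn,M)$ with $|\bn|=n$.

We first show that $M<100qn^2$ for every attained pair. Take a counterexample with $n$ minimal. Keeping the vector and $\bn$ fixed, increase $M$ as far as possible. Alternative (a) of Lemma \ref{dichotomy} with $\ell=1$ is then impossible, so $(n-1,M-40qn)$ is attained. But $M-40qn\geq100q(n-1)^2$, contradicting minimality.

It follows that only finitely many attained pairs have $M/n^3$ above any given positive number. Among the attained pairs with $M\geq160q^3n$, we may thus choose one maximizing $M/n^3$. Apply Lemma \ref{dichotomy} with $\ell=\lceil\epsilon n\rceil$, where $\epsilon=1/(4q^2)$. We obtain an attained pair $(n',M')$ with either
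$$n'\leq\tfrac54n\ \hbox{ and }\ M'=2M,\qquad\hbox{or}\qquad n'\leq(1-\epsilon)n\ \hbox{ and }\ M'\geq(1-\epsilon)M.$$
In both cases $M'\geq160q^3n'$. Since $(5/4)^3<2$, we also have $M'/n'^3>M/n^3$ in both cases, a contradiction.\qed

\section{Classification of simple modules of slow growth}

We now show that slow growth supplies the hypothesis of Proposition \ref{global}.

\begin{proposition}\label{counting}
There is an integer $C$, depending only on $q$ and $\dim W$, with the following property. If $v$ is a nonzero vector in an $\cL$-module and $\dim\cU_{Cm^2}v\leq2^m$ for some $m\geq1$, then $\cU v$ contains a nonzero vector of type $(\bn',\infty)$ for some $\bn'$.
\end{proposition}
\proof Put $K=2^{2+\dim W}$ and
\begin{gather*}
n=(K+5)m,\qquad M=160q^4n,\qquad M_1=2M+2n+1,\\
R=m(M_1+2m),\qquad R'=R+(K+2)m^2.
\end{gather*}
Choose $C$ so that $R'\leq Cm^2$ for all $m\geq1$. By Proposition \ref{global}, it suffices to prove that $v$ satisfies $\gd_{i,n}$ up to $M$ for each $i$. Fix $i$, write $\gd=\gd_{i,m}$, and let $Y$ be the span of the $s_i^kw$ with $0\leq k<m$ and $w\in W$.

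The symmetric polynomials $f$ in $s_i(1),\ldots,s_i(m)$ of degree at most $Km$ at each label form a space of dimension $\binom{Km+m}{m}\geq(K+1)^m$. For each such $f$, the expression $\wt{f\gd}{x_1\cdots x_m}$ is alternating in the $x_a$ by (R2). It lies in $\cU_{(K+2)m^2}$ when all $x_a\in Y$. It thus defines an element of
$$\Hom\big(\textstyle\bigwedge^mY\ot\cU_Rv,\ \cU_{R'}v\big),$$
a space of dimension at most $2^{m\dim W}\cdot2^m\cdot2^m=K^m$. Hence there is an $f\neq0$ such that
\begin{equation}\label{killsball}
\wt{f\gd}{x_1\cdots x_m}\ \cU_Rv=0\qquad\hbox{for all }x_1,\ldots,x_m\in Y.
\end{equation}

Let $w_a\in W$ have label $a$, and let $y_a\in\cL_{M_1}$ have label $a'$, for $1\leq a\leq m$. Put
$$g=\prod_{a<b}\big(s_i(b')-s_i(a')\big)\prod_{a\neq b}\big(s_i(a')-s_i(b)\big).$$
By (R1), the element $\wt{f\gd g}{[y_1,w_1]\cdots[y_m,w_m]}$ equals $\pm\wt{f\gd^4}{x_1\cdots x_m}$, where $x_a=[y_a,w_a]$. On the other hand, $f\gd g$ separates all pairs of labels except the pairs $\{a,a'\}$. Expanding the brackets and using (R2), we can write the same element as
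$$\sum_{I\subseteq\{1,\ldots,m\}}\pm\Big\langle\,f\gd g\ \Big|\ \Big(\prod_{a\in I}y_a\Big)w_1\cdots w_m\Big(\prod_{a\notin I}y_a\Big)\Big\rangle.$$
The weight $g$ has degree less than $m$ at each $a$ and less than $2m$ at each $a'$. After $g$ is expanded into monomials, every term therefore has the form $u\wt{f\gd}{z_1\cdots z_m}u'$ with $u\in\cU$, $z_a\in Y$, and $u'\in\cU_R$. These terms kill $v$ by (\ref{killsball}).

Since $\cL_{M_1}\subseteq[\cL_{M_1},W]$, the vector $v$ satisfies $f\gd^4$ up to $M_1$. This polynomial is nonzero and symmetric, of degree at most $(K+4)m$ at each label. Lemma \ref{vandermonde} completes the proof.\qed

We will use Quillen's lemma \cite{quillen}: if a filtered $F$-algebra has a finitely generated commutative associated graded algebra, then every endomorphism of a simple module is algebraic over $F$, and hence scalar.

\begin{proposition}\label{finiteimage}
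If a simple $\cL$-module $V$ contains a nonzero vector $v$ of type $(\bn,\infty)$, then the image of $\cL$ in $\End V$ is finite-dimensional.
\end{proposition}
\proof Fix $i$, and let $\cL$ act trivially on the polynomial ring $F[X]$. The map
$$\Phi:\ F[X]\ot V\rightarrow\Hom(\cL,V),\qquad\Phi(X^e\ot w)(x)=(s_i^ex)w,$$
is an $\cL$-module homomorphism, and its kernel is stable under $D=\End_\cL V$.

This kernel is nonzero. Indeed, take $n\geq1$ minimal such that $v$ satisfies $\gd_{i,n}$ up to every $M$, and choose $x_2,\ldots,x_n$ with $v'=\wt{\gd_{i,n-1}}{x_2\cdots x_n}v\neq0$. The identity $\wt{\gd_{i,n}}{x_1\cdots x_n}v=0$ holds for all $x_1\in\cL$. Expanding it in powers of $s_i(1)$ gives an element of $\ker\Phi$ with leading coefficient $\pm v'$.

Let $r$ be the least degree of a nonzero element of $\ker\Phi$. The elements of degree at most $r$ in $\ker\Phi$ form a submodule, which the coefficient of $X^r$ maps isomorphically onto $V$. They therefore have the form $X^r\ot w+\sum_{e<r}X^e\ot d_ew$ with $d_e\in D$. Stability under $D$ shows that the $d_e$ are central in $D$. As operators on $V$,
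$$s_i^rx=-\sum_{e<r}d_e\,(s_i^ex)\qquad\hbox{for all }x\in\cL.$$

Let $B$ be the commutative algebra generated by the $d_e$ obtained for $i=1,\ldots,q$. The image of $\cL$ is contained in the $B$-span of the image of $\cL_d$, for some $d$. Filter the algebra of operators generated by $B$ and $\cL$ by placing $B$ in degree $0$ and $\cL$ in degree $1$. The associated graded algebra is commutative and finitely generated, so $B=F$ by Quillen's lemma. Thus $\cL$ and $\cL_d$ have the same image.\qed

\begin{theorem}\label{general}
Let $\cL$ satisfy {\rm($*$)}. There is a constant $c>0$ such that, for every simple module $V$ on which $\cL$ has infinite-dimensional image,
$$\dim\cU_nv\geq e^{c\sqrt n}\qquad\hbox{for all }n\geq0\hbox{ and all nonzero }v\in V.$$
\end{theorem}
\proof Propositions \ref{counting} and \ref{finiteimage} give $\dim\cU_{Cm^2}v>2^m$ for all $m\geq1$. Also $\dim\cU_1v\geq2$, since otherwise $V=Fv$. Hence $c=(\log2)/(2\sqrt C)$ has the required property.\qed

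Theorem \ref{general} applies, for example, to all twisted forms of $\fg\ot S$. For the rest of the paper, $\cL$ is again a multiloop algebra.

\begin{theorem}\label{main}
There is a constant $c>0$ such that every simple $\cL$-module $V$ satisfies exactly one of the following conditions:
\begin{enumerate}
\item[{\rm(i)}] $V$ is the pullback, under a map $\psi_a$ of Proposition \ref{quotients}, of a simple module for a finite-dimensional algebra $(\fg\ot A_1)\oplus\cdots\oplus(\fg\ot A_r)$;
\item[{\rm(ii)}] $\dim\cU_nv\geq e^{c\sqrt n}$ for all $n\geq0$ and all nonzero $v\in V$.
\end{enumerate}
The modules in {\rm(i)} are precisely the simple modules of polynomial growth. Moreover, there is a simple module as in {\rm(ii)} with $\dim\cU_nv\leq e^{C'\sqrt n}$ for some constant $C'$.
\end{theorem}
\proof Cyclic modules over finite-dimensional Lie algebras have polynomial growth. Everything but the last sentence thus follows from Theorem \ref{general} and Proposition \ref{quotients}.

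Let $J=\langle t_2^{m_2}-1,\ldots,t_N^{m_N}-1\rangle$, so that $A=S/J=F[t_1^{\pm m_1}]$. Let $x$ belong to an $A$-basis of $\oL=\cL/J\cL$. Define a character $\chi$ of the abelian subalgebra $Ax$ by letting $\chi(fx)$ be the constant term of $f$. Let $V$ be a simple quotient of the $\oL$-module induced from $\chi$. If $f\in J_V/J$, then $\chi(Afx)=0$, so $f=0$. Hence $J_V=J$, and $V$ satisfies (ii).

The upper bound is M.~Smith's argument \cite{smith}. For some integer $\kappa$, the brackets of length at most $j$ in the generators of $\oL$ span a space of dimension at most $\kappa j$. Choose a basis $e_1,e_2,\ldots$ adapted to this filtration, so that $e_k$ has length at least $k/\kappa$. By the Poincar\'e--Birkhoff--Witt Theorem, the image of $\cU_n$ in $\cU(\oL)$ lies in the span of the ordered monomials whose indices sum to at most $\kappa n$. These correspond to partitions of integers at most $\kappa n$, of which there are $e^{O(\sqrt n)}$.\qed

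\begin{remark}{\em
Suppose that $V$ is a simple weight module with finite multiplicities, relative to any abelian subalgebra acting diagonalizably on $\cL$. The weight spaces of $\cL$ are $S$-submodules, so there are finitely many of them, and $\dim\cL v<\infty$ for each weight vector $v$. The annihilator of $v$ in $\cL$ then has finite codimension. Hence $V$ has polynomial growth and satisfies (i).
}\end{remark}

\section{Isomorphism classes and evaluation modules}

In Theorem \ref{main}(i), we may take $A_1\times\cdots\times A_r=S/J_V$. Then $V$ is the pullback $E(a)$ under $\psi_a$ of a simple module $E$ on which the Lie algebra $\bigoplus\fg\ot A_i$ acts faithfully. Since $J_V$ is an isomorphism invariant, Proposition \ref{quotients} gives the following criterion.

\begin{corollary}\label{isocor}
Two such modules $E(a)$ and $E'(b)$ are isomorphic if and only if they have the same ideal $J_V$ and, after the points are numbered so that $\fm_{a_i}=\fm_{b_i}$, the module $E$ is isomorphic to the pullback of $E'$ under $\bigoplus_i\omega_i\ot1$.
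\end{corollary}
\qed

Let $d(\fg)$ be the least dimension of a nonzero coadjoint orbit of $\fg$. It is known that $d(\fg)=2h^\vee-2$ \cite{wang}.

\begin{theorem}\label{threshold}
If $V$ is a simple $\cL$-module with $\GK V<d(\fg)$, then
$$V\cong V_1(a_1)\ot\cdots\ot V_r(a_r),$$
where the ideals $\fm_{a_i}$ are distinct and the $V_i$ are nontrivial simple $\fg$-modules, at most one of which is infinite-dimensional. There is a simple $\cL$-module of Gelfand--Kirillov dimension $d(\fg)$ that is not a tensor product of evaluation modules.
\end{theorem}
\proof Let $V$ be any simple module of polynomial growth. By Theorem \ref{main}, it is a faithful module for $\fg\ot A$, where $A=S/J_V$ is finite-dimensional. We first show that $\GK V\geq d(\fg)$ if $A$ is not reduced.

In that case, $A$ has a one-dimensional ideal $F\epsilon$ with $\epsilon^2=0$. The ideal $\fa=\fg\ot\epsilon$ is abelian, and we identify $B=\cU(\fa)$ with the polynomial functions on $\fg^*$. The subalgebra $\fg=\fg\ot1$ acts on $B$ by the coadjoint vector fields. Choose $v\in V$ whose annihilator $\fp$ in $B$ is prime, and let $Z\subseteq\fg^*$ be the zero set of $\fp$. The vectors killed by $\fa$ form a proper submodule, so $Z\neq\{0\}$. Choose a smooth point $\chi\neq0$ of $Z$, and let $k$ be the codimension of $T_\chi Z$ in $T_\chi Z+\fg\chi$. Then $k+\dim Z\geq d(\fg)$.

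There are $x_1,\ldots,x_k\in\fg$ and $f_1,\ldots,f_k\in\fp$ such that $g=\det([f_i,x_j])$ does not vanish at $\chi$. Multiplying by the adjugate matrix, we may replace the $f_i$ by elements of $\fp$ with $[f_i,x_i]\equiv g$ and $[f_i,x_j]\equiv0$ modulo $\fp$ for $i\neq j$. For $b\in B$ and ordered monomials with $|\ga|\leq|\beta|$, induction on $|\beta|$ gives
$$f^\beta x^\ga bv=\begin{cases}\beta!\,g^{|\beta|}bv&\hbox{if }\ga=\beta,\\0&\hbox{otherwise.}\end{cases}$$
Since $Bv\cong B/\fp$ and $g\notin\fp$, the sum $\sum_\ga x^\ga Bv$ is direct and each $x^\ga$ is injective on $Bv$. Hence $\GK V\geq k+\dim Z\geq d(\fg)$.

Now suppose that $\GK V<d(\fg)$. Then $A$ is reduced, and $V$ is a simple module for $\fg^{\oplus r}$. By Duflo's theorem \cite{duflo}, its annihilator is that of a simple highest weight module, so
$$\cU(\fg^{\oplus r})/\Ann V\cong\cU(\fg)/P_1\ot\cdots\ot\cU(\fg)/P_r$$
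for primitive ideals $P_i$. An infinite-dimensional tensor factor has a nonzero invariant associated variety, and so contributes at least $d(\fg)$ to the Gelfand--Kirillov dimension of this algebra. By the Gabber--Joseph inequality \cite[Thm 9.11]{KL}, that dimension is at most $2\GK V<2d(\fg)$. Thus all factors but at most one are matrix algebras, and $V$ decomposes as stated.

For the last assertion, choose a quotient $A=F[\epsilon]/(\epsilon^2)$ of $S$ and a point $\chi\in\fg^*$ whose stabilizer $\fg_\chi$ has codimension $d(\fg)$. Induce the character $y+x\ot\epsilon\mapsto\chi(x)$ of $\fg_\chi\ltimes(\fg\ot\epsilon)$ to $\fg\ot A$, and let $V$ be a simple quotient. Then $\GK V\leq d(\fg)$, and $\fg\ot\epsilon$ acts nontrivially, so $S/J_V=A$. The first part of the proof gives $\GK V=d(\fg)$. For a tensor product of evaluation modules, $S/J_V$ would be reduced.\qed

\section{Primitive ideals}

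We finish with simple modules of arbitrary growth. {\em In this section, $F$ is uncountable.} Since $\cU(\cL)$ has countable dimension, every endomorphism of a simple module is then scalar.

For an ideal $J\subseteq S$, put $A=S/J$ and $\oL=\cL/J\cL$. Let $T$ be the largest finite-dimensional ideal of the noetherian ring $A$. Then
$$\fk=\fk_J=T\oL$$
is the largest finite-dimensional ideal of $\oL$.

\begin{lemma}\label{parameter}
There is an $s\in A$ such that $sT=0$ and $A/T$ is a torsion-free $F[X]$-module when $X$ acts as $s$.
\end{lemma}
\proof No associated prime $\fp$ of $A/T$ is maximal, so the finitely many subspaces $F+\fp$ are proper in $A$. Choose $s_0$ outside their union. Every nonzero polynomial in $s_0$ is then a nonzerodivisor on $A/T$. Let $s$ be a nonconstant polynomial in $s_0$ that kills $T$.\qed

\begin{proposition}\label{control}
Let $V$ be a simple module with $J_V=J$. Then its annihilator $P$ in $\cU(\oL)$ is generated by $Q=P\cap\cU(\fk)$.
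\end{proposition}
\proof The map $A\ot V\rightarrow\Hom(\oL,V)$ sending $a\ot v$ to $x\mapsto(ax)v$ is an $\cL$-module homomorphism. Since $\End_\cL V=F$, its kernel is $A_0\ot V$ for some subspace $A_0\subseteq A$. But $\oL$ acts faithfully, so $A_0=0$. Let $\mu:\oL^{\ot m}\rightarrow\cU(\oL)$ be multiplication. Applying the preceding fact to one tensor factor at a time, we see that
\begin{equation}\label{injective}
A^{\ot m}\ot V\rightarrow\Hom(\oL^{\ot m},V),\qquad f\ot v\mapsto\big(z\mapsto\mu(fz)v\big)
\end{equation}
is injective for every $m$.

Suppose that $P\neq Q\,\cU(\oL)$, and let $Y$ be a vector space complement to $\fk$ in $\oL$. By the Poincar\'e--Birkhoff--Witt Theorem, $P$ contains an element
$$u=\sum_\nu q_\nu\,\mu(z_\nu)+u',\qquad u'\in\sum_{k<m}\cU(\fk)\mu(Y^{\ot k}),$$
where $m\geq1$, the $q_\nu\in\cU(\fk)$ are linearly independent modulo $Q$, and the $z_\nu\in Y^{\ot m}$ are nonzero symmetric tensors. Take $s$ as in Lemma \ref{parameter}, and put
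$$\gd=\prod_{a<b}\big(s(b)-s(a)\big),\qquad\theta=s(1)\cdots s(m)\,\gd\ \in A^{\ot m}.$$

For $y,z\in\oL^{\ot m}$, let $[y,z]\in\oL^{\ot m}$ be their componentwise bracket. Extend the adjoint action on $\cU(\oL)$ to an action of the algebra $\cU(\oL)$, and let $D_y=\ad\mu(\theta y)$. As $s\oL$ centralizes $\fk$, this operator is left $\cU(\fk)$-linear. It also preserves $P$. When it is expanded on a product by the Leibniz rule, all terms in which two factors of $y$ act on the same factor vanish by (R1). Hence $D_y$ kills $u'$, and by (R2),
\begin{equation}\label{adjoint}
D_y\,\mu(z)=\sum_{\pi}\mu\big(\theta[y,\pi z]\big)\qquad\hbox{for all }z\in\oL^{\ot m},
\end{equation}
where $\pi$ runs over the permutations of the $m$ tensor factors.

Let $\cN$ be the $A^{\ot m}$-module of families $(z_\nu')$ in $\oL^{\ot m}$ such that $\sum_\nu q_\nu\mu(fz_\nu')\in P$ for all $f\in A^{\ot m}$. Applying $D_{fy}$ to $u$ shows that $(\theta[y,z_\nu])\in\cN$ for every $y$. We claim that
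\begin{equation}\label{iterate}
(z_\nu')\in\cN\quad\hbox{implies}\quad(\theta\gd^2[y,z_\nu'])\in\cN.
\end{equation}
Write $\prod_{a\neq b}(X_a-X_b')=\sum_\rho g_\rho(X)h_\rho(X')$, and evaluate $g_\rho$ and $h_\rho$ at $s(1),\ldots,s(m)$. Then $\sum_\rho g_\rho\,\pi(h_\rho)$ equals $\pm\gd^2$ if $\pi=1$, and it is zero otherwise. To obtain (\ref{iterate}), apply $D_{fg_\rho y}$ to $\sum_\nu q_\nu\mu(h_\rho z_\nu')\in P$, use (\ref{adjoint}), and sum over $\rho$.

The spans of the $e$-fold products of elements of $\ad\fg$ increase with $e$, since $\fg$ is perfect. By Burnside's theorem, they equal $\End\fg$ for some $e\geq1$. Reducing modulo the maximal ideals of $A$ and using Nakayama's lemma, we see that the $e$-fold products of elements of $\ad\oL$ span $\End_A\oL$. Iterating (\ref{iterate}) therefore gives $(\theta^{3e}\varphi(z_\nu))\in\cN$ for every $A^{\ot m}$-linear endomorphism $\varphi$ of the free module $\oL^{\ot m}$.

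Choose a coordinate function $\lambda:\oL^{\ot m}\rightarrow A^{\ot m}$ such that $\lambda(z_1)$ has nonzero image in $(A/T)^{\ot m}$. This ring is flat over $F[X]^{\ot m}$ by Lemma \ref{parameter}, so $\theta$ is a nonzerodivisor in it. The elements $c_\nu=\theta^{3e}\lambda(z_\nu)$ are thus not all zero. Taking $\varphi=\lambda(\cdot)z$, we get $\sum_\nu q_\nu\mu(c_\nu z)\in P$ for every $z\in\oL^{\ot m}$. Each $q_\nu$ commutes with $\mu(c_\nu z)$, so the injectivity of (\ref{injective}) gives
$$\sum_\nu c_\nu\ot q_\nu v=0\qquad\hbox{for all }v\in V.$$
A nontrivial linear combination of the $q_\nu$ therefore lies in $Q$, a contradiction.\qed

The image of $\cL$ in $\End\fk_J$ is perfect. It is thus the Lie algebra of a connected algebraic group $\Gamma=\Gamma_J$ of automorphisms of $\fk_J$, and a subspace of $\cU(\fk_J)$ is $\Gamma$-stable exactly when it is $\cL$-stable. For a primitive ideal $\fq$ of $\cU(\fk_J)$, put $\fq^\circ=\bigcap_{g\in\Gamma}g\fq$. Call $\fq$ {\em admissible} if $\fq^\circ\cap\fk_J=0$. Let $P(J,\fq)$ be the preimage in $\cU(\cL)$ of the ideal $\fq^\circ\,\cU(\oL)$.

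We need one result about the finite-dimensional algebra $\fk$. A proper $\Gamma$-stable ideal $Q\subset\cU(\fk)$ is {\em $\Gamma$-rational} if any product of two nonzero $\Gamma$-stable ideals of $\cU(\fk)/Q$ is nonzero, and the only $\Gamma$-invariants in the extended centroid of $\cU(\fk)/Q$ are the scalars. The map $\fq\mapsto\fq^\circ$ induces a bijection from the $\Gamma$-orbits of primitive ideals to the $\Gamma$-rational ideals. This is the theorem of Moeglin and Rentschler, in the form given in \cite[Thm 1]{lorenz}, combined with the equality of primitive and rational ideals in $\cU(\fk)$ \cite{dixmier}.

\begin{theorem}\label{primitive}
The primitive ideals of $\cU(\cL)$ are precisely the ideals $P(J,\fq)$, where $J$ is any ideal of $S$ and $\fq$ is an admissible primitive ideal of $\cU(\fk_J)$. Two such ideals $P(J,\fq)$ and $P(J',\fq')$ are equal if and only if $J=J'$ and $\fq'\in\Gamma_J\,\fq$.
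\end{theorem}
\proof Let $V$ be simple, $J=J_V$, and $Q=\Ann_{\cU(\fk)}V$. Then $Q$ is $\Gamma$-stable and $Q\cap\fk=0$. If $I$ is a nonzero $\Gamma$-stable ideal of $\cU(\fk)/Q$, then $IV$ and $\{v\ |\ Iv=0\}$ are $\cL$-submodules, so they equal $V$ and $0$, respectively. In particular, products of such ideals are nonzero.

Let $z$ be an invariant in the extended centroid, and take $I=\{b\in\cU(\fk)/Q\ |\ zb\in\cU(\fk)/Q\}$. The rule $\sum b_kv_k\mapsto\sum(zb_k)v_k$ is well defined on $IV=V$, because $b\sum(zb_k)v_k=(zb)\sum b_kv_k$ for all $b\in I$. It commutes with $\cL$, since $b\mapsto zb$ commutes with $\Gamma$. It is therefore a scalar $\lambda$, so $(z-\lambda)I=0$ and $z=\lambda$. Thus $Q$ is $\Gamma$-rational, and $Q=\fq^\circ$ for an admissible $\fq$. Proposition \ref{control} gives $\Ann V=P(J,\fq)$.

Conversely, let $J$ be arbitrary, and let $\fq$ be admissible and equal to the annihilator of a simple $\fk$-module $E$. Take $s$ as in Lemma \ref{parameter}. Then $sA\cap T=0$, and $sA$ is a torsion-free $F[X]$-module of countable dimension. Since $F((X^{-1}))$ is infinite-dimensional over $F(X)$, we can embed the $F[X]$-module $sA$ in $F((X^{-1}))$ so that it meets $F(X)$ trivially. The coefficient of $X^{-1}$ then defines a linear form $\chi$ on $sA$ that vanishes on no nonzero $F[X]$-submodule.

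Let $x$ belong to an $A$-basis of $\oL$. The abelian subalgebra $sAx$ commutes with $\fk$, and we let it act on $E$ through $\chi$. Induce $E$ from $\fk\oplus sAx$ to $\oL$, and take a simple quotient $V$ of this cyclic module. Then $E$ embeds in $V$ and generates it. Hence $\Ann_{\cU(\fk)}V$ is the largest $\cL$-stable ideal inside $\fq$, namely $\fq^\circ$. The ideal $I=J_V/J$ satisfies $\chi(sI)=0$, so $sI=0$ and $I\subseteq T$. Therefore $I\oL\subseteq\fq^\circ\cap\fk=0$, and $J_V=J$. By Proposition \ref{control}, $P(J,\fq)=\Ann V$ is primitive.

This construction also shows that $P(J,\fq)$ determines $J$ and $\fq^\circ$, and hence the orbit of $\fq$.\qed

When $\fk_J=0$, Proposition \ref{control} takes a particularly simple form.

\begin{corollary}
Let $V$ be a simple $\cL$-module such that $S/J_V$ has no nonzero finite-dimensional ideal. Then $V$ is a faithful module for $\cU(\cL/J_V\cL)$. In particular, if $\cL$ acts faithfully on $V$, then so does $\cU(\cL)$.
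\end{corollary}
\qed

\begin{thebibliography}{99}

\bibitem{BS}
R. Biswal and S.J. Sierra, Ideals in enveloping algebras of affine Kac-Moody algebras, arXiv:2112.08334.

\bibitem{BLL}
D. Britten, M. Lau, and F. Lemire, Weight modules for current algebras, J. Algebra {\bf 440} (2015), 245--263.

\bibitem{dixmier}
J. Dixmier, {\em Enveloping Algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., Providence, 1996.

\bibitem{duflo}
M. Duflo, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, Ann. of Math. {\bf 105} (1977), 107--120.

\bibitem{kac}
V. Kac, {\em Vertex Algebras for Beginners}, 2nd edition, Amer. Math. Soc., Providence, 1998.

\bibitem{KL}
G.R. Krause and T.H. Lenagan, {\em Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition, Amer. Math. Soc., Providence, 2000.

\bibitem{lau}
M. Lau, Representations of multiloop algebras, Pacific J. Math. {\bf 245} (2010), 167--184; arXiv:0811.2011.

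\bibitem{lau14}
M. Lau, Representations of twisted current algebras, J. Pure Appl. Algebra {\bf 218} (2014), 2149--2163.

\bibitem{lau18}
M. Lau, Classification of Harish-Chandra modules for current algebras, Proc. Amer. Math. Soc. {\bf 146} (2018), 1015--1029.

\bibitem{LP}
M. Lau and A. Pianzola, Maximal ideals and representations of twisted forms of algebras, Algebra Number Theory {\bf 7} (2013), 431--448.

\bibitem{lorenz}
M. Lorenz, Group actions and rational ideals, Algebra Number Theory {\bf 2} (2008), 467--499.

\bibitem{NS}
R. Nagpal and A. Snowden, Symmetric subvarieties of infinite affine space, preprint.

\bibitem{NSS}
E. Neher, A. Savage, and P. Senesi, Irreducible finite-dimensional representations of equivariant map algebras, Trans. Amer. Math. Soc. {\bf 364} (2012), 2619--2646.

\bibitem{PS}
A.V. Petukhov and S.J. Sierra, Ideals in enveloping algebras of loop algebras, arXiv:2610.22040.

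\bibitem{PT}
T.A. Pham and H. Tan, Nonzero central quotients of the Virasoro enveloping algebra are simple, arXiv:2611.33310.

\bibitem{quillen}
D. Quillen, On the endomorphism ring of a simple module over an enveloping algebra, Proc. Amer. Math. Soc. {\bf 21} (1969), 171--172.

\bibitem{roseblade}
J.E. Roseblade, Prime ideals in group rings of polycyclic groups, Proc. London Math. Soc. {\bf 36} (1978), 385--447.

\bibitem{smith}
M.K. Smith, Universal enveloping algebras with subexponential but not polynomially bounded growth, Proc. Amer. Math. Soc. {\bf 60} (1976), 22--24.

\bibitem{wang}
W. Wang, Dimension of a minimal nilpotent orbit, Proc. Amer. Math. Soc. {\bf 127} (1999), 935--936.

\end{thebibliography}
\end{document}
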